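\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\setlist{itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\renewcommand{\Pr}{\operatorname*{\mathbf{Pr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\{0,1\}}
\newcommand{\Db}{\mathbf D}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Fq}{\mathbb F_q}
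\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tvdist}[1]{\left\|#1\right\|_{\mathsf{TV}}}

\title{On the Advantage of One More Round for Sampling with Cell Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every additional round of adaptivity helps in cell-probe sampling, and by essentially the largest possible amount.
For each fixed $r\ge1$, we give an explicit distribution over $\bin^N$ that is sampled exactly with $r+1$ adaptive probes per output bit to uniform cells from $[N]$.
A sampler limited to $r$ rounds of parallel probes stays at total variation distance $1-o(1)$ from it unless it makes $\widetilde\Omega(N)$ probes.
Such a separation was known only for $r=1$, by work of Byramji, Kane, Morris, and Ostuni (2026).

We also prove a lifting theorem from average-case query complexity to sampling that loses neither rounds nor probes.
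It gives an $(r+1)$-vs-$N^{\Omega(1)}$ separation for all $r$ up to $N^{\Omega(1)}$, and a round hierarchy for succinct data structures.
In particular, $d+1$ probes are stronger than $d$ probes in both settings, which sharpens the $O(d)$-vs-$d$ hierarchies of Viola (CCC '23).
\end{abstract}

\section{Introduction}

The complexity of distributions asks what resources are needed to turn uniform randomness into a sample from a given target \cite{Vio12}.
This paper concerns the \emph{cell-probe} model, whose sampling lower bounds imply lower bounds for succinct data structures \cite{Vio12,Vio23,YZ24,AGM26}.
The input is an arbitrarily long array of independent uniform cells from $[N]\coloneqq\{1,\dots,N\}$, and each of the $N$ output bits is computed by its own decision tree.
We call $F\colon[N]^m\to\bin^N$ an \emph{$(r,d)$-sampler} if each of these trees makes at most $d$ probes in total, arranged in $r$ rounds, where the addresses probed in a round depend only on the contents seen in earlier rounds.
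Thus $r=1$ is the non-adaptive model and $r=d$ is the fully adaptive one.
The output distribution of $F$ is denoted by $F(\Ub)$.

Viola \cite{Vio20,Vio23} asked whether adaptivity helps at all in this model.
His candidate for a separation draws a pool of random symbols and lets each output copy a random member of the pool.
This takes two adaptive probes, and Yu and Zhan \cite{YZ24} showed that it takes $\widetilde\Omega(\log N)$ non-adaptive ones.
Alekseev, G\"o\"os, Myasnikov, Riazanov, and Sokolov \cite{AGM26} obtained a $(\log N)^{O(1)}$-vs-$N^{\Omega(1)}$ separation from random permutations.
Byramji, Kane, Morris, and Ostuni \cite{BKMO26} then proved an essentially optimal $2$-vs-$\widetilde\Omega(N)$ separation, using random cyclic shifts of a random string.

In all of these separations the weaker sampler has a single round.
They leave open the possibility that a second round already captures most of the power of adaptivity.
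\begin{center}
\emph{Does every further round of probes help to sample, and by how much?}
\end{center}
Round hierarchies are known in communication complexity \cite{PS84,NW93} and in property testing \cite{CG18}, and rounds of cell probes have been studied for nearest neighbor search \cite{LPY16}.
For sampling, the known lower bounds against adaptive probes \cite{LV12,BIL12,Vio23,AGM26} do not take rounds into account.
The closest result is Viola's separation of $O(d)$ probes from $d$ probes \cite{Vio23}.
To our knowledge, it was not known whether every distribution samplable with three probes can be sampled with $O(1)$ probes in two rounds.

We show that the separation at every fixed number of rounds is essentially as large as it could be.

\begin{theorem}\label{thm:main}
Fix an integer $r\ge1$ and $\eps\in(0,1)$.
There is a constant $c=c(r)$ such that, for every sufficiently large power of two $N$, there are explicit distributions $\Db_1,\Db_2$ over $\bin^N$ with the following properties.
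Both are sampled exactly with $r+1$ adaptive probes to uniform cells from $[N]$.
Every $(r,N^{1-\eps})$-sampler $F$ satisfies
\[
\tvdist{F(\Ub)-\Db_1}\ge1-\exp\bigl(-N^{\Omega(\eps/r)}\bigr),
\]
and every $(r,N/\log^cN)$-sampler $F$ satisfies
\[
\tvdist{F(\Ub)-\Db_2}\ge1-2^{-\log^2N}.
\]
\end{theorem}

\begin{remark}
As observed for $r=1$ in \cite{BKMO26}, there is little room for improvement.
\begin{itemize}
\item The upper bound cannot be lowered to $r$ probes, because these fit in $r$ rounds.
\item The lower bound cannot exceed $O(N/\log N)$. With that many probes in one round, all outputs can read a common seed of $2N$ bits, which suffices to approximate any distribution over $\bin^N$ to within $2^{-N}$.
\item The alphabet must have size $\widetilde\Omega(N)$. Over an alphabet of size $W$, the last two of $r+1$ probes can be merged into one round of $W+1$ probes.
\end{itemize}
Our exponent $c$ is $2^{O(r\log(r+1))}$, and for $r=1$ it is worse than that of \cite{BKMO26}.
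\end{remark}

Both distributions come from iterating Viola's candidate.
Start with $n$ random strings of $\ell$ bits.
Form $n$ new strings, each by concatenating $\ell$ randomly chosen old ones, and do this $r$ times.
Equivalently, list the outcome of every path through a random layered graph.

\begin{definition}[Distribution $\Db_{n,\ell,r}$]\label{def:D}
Let $n,\ell\ge2$ be powers of two, and let $N=n\ell^{r+1}$.
Choose \emph{tables} $f_1,\dots,f_r\colon[n]\times[\ell]\to[n]$ and $x=(x_1,\dots,x_n)\in(\bin^\ell)^n$ uniformly and independently.
Elements of $[n]$ are called \emph{nodes}.
For $0\le k\le r$, a \emph{path of length $k$} is a tuple $p=(v_0,j_1,\dots,j_k)\in[n]\times[\ell]^k$.
It \emph{starts} at $v_0$ and \emph{ends} at $v_k$, where $v_i=f_i(v_{i-1},j_i)$.
A sample from $\Db_{n,\ell,r}$ is the $N$-bit string with one block $y_p=x_v$ for every path $p$ of length $r$, where $v$ is the end of $p$.
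\end{definition}

\begin{claim}\label{clm:upper}
$\Db_{n,\ell,r}$ is sampled exactly with $r+1$ adaptive probes to uniform cells from $[N]$.
\end{claim}
\begin{proof}
Use one cell for each entry $f_i(v,j)$ and one for each bit of $x$, reducing the contents modulo $n$ and $2$, respectively.
To output a bit of $y_p$, follow $p$ with $r$ probes and then read the required bit.
\end{proof}

Our main technical result says that none of these $r+1$ rounds can be saved.

\begin{theorem}\label{thm:lb}
Fix $r\ge1$, and let $C=2(6r+6)^{2r}$.
Let $N=n\ell^{r+1}$ be as in Definition~\ref{def:D} and sufficiently large.
If $\ell\ge\log^CN$ and $1\le d\le N/\ell^{2r+2}$, then every $(r,d)$-sampler $F$ with cells from $[N]$ satisfies
\[
\tvdist{F(\Ub)-\Db_{n,\ell,r}}\ge1-2^{-\ell}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:lb})]
We use $\Db_{n,\ell,r}$ with $n=N/\ell^{r+1}$, so Claim~\ref{clm:upper} gives the upper bounds.
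For $\Db_1$, let $\ell$ be the largest power of two that is at most $N^{\eps/(2r+2)}$.
For $\Db_2$, let $\ell$ be the smallest power of two that is at least $\log^CN$, and take $c=(2r+2)C+1$.
\end{proof}

Pointer chasing is easily seen to need many rounds when the tables are the input.
A sampler, however, need not store the tables anywhere, and it may for instance draw the end of a path before its beginning.
For one round, \cite{BKMO26} handle this by fixing all the cells that determine their few shifts and then studying the dependency graph between cells and outputs.
Neither step is available for $r\ge2$.
The intermediate tables must have more entries than the probe budget, since otherwise they could be read in the first round, and the dependency graph now varies with the input.
We instead eliminate rounds one at a time, treating the \emph{addresses} probed in a round as the output of the preceding rounds.

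\paragraph{A Lifting Theorem.}
If a polynomial separation suffices, then $r$ may grow with $N$, and pointer chasing may be replaced by any function.
The following distribution is a Nisan--Wigderson generator \cite{NW94} that also outputs its seed.

\begin{definition}[Distribution $\Gb_{g,q}$]
Let $g\colon\Sigma^k\to\bin$, where $\sigma=|\Sigma|\ge2$ is a power of two.
Let $\Fq$ be a field with $q\ge k$, and fix distinct $\gamma_1,\dots,\gamma_k\in\Fq$.
A sample from $\Gb_{g,q}$ consists of a uniform $x\in\Sigma^{\Fq}$, written in binary, and the $q^2$ bits
$y_{\alpha,\beta}=g(x_{\alpha+\gamma_1\beta},\dots,x_{\alpha+\gamma_k\beta})$ for $\alpha,\beta\in\Fq$.
\end{definition}

A decision tree that computes $g$ gives an exact sampler for $\Gb_{g,q}$ with the same numbers of rounds and probes, provided $\sigma$ divides the size of the cell alphabet.
We prove a converse that also preserves both numbers.

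\begin{theorem}\label{thm:lift}
Let $r,d\ge1$ and $\eps\in(0,1)$.
Suppose that every decision tree over $\Sigma$ with $r$ rounds and $d$ probes disagrees with $g$ on more than an $\eps$ fraction of $\Sigma^k$.
Then for all $W\ge2$, every $(r,d)$-sampler $F$ with cells from $[W]$ satisfies
\[
\tvdist{F(\Ub)-\Gb_{g,q}}\ge1-2^{-\Delta},
\qquad\text{where }\Delta=\left\lfloor\frac{q}{(2k\sigma/\eps)^{14}\log W}\right\rfloor.
\]
\end{theorem}

\begin{corollary}\label{cor:hier}
The following round hierarchies hold.
\begin{enumerate}
\item There is a constant $c>0$ such that, for infinitely many $N$ and all $1\le r\le N^c$, some explicit distribution over $\bin^N$ is sampled exactly with $r+1$ adaptive probes to cells from $[N]$, but has distance at least $1-2^{-N^c}$ from the output of every $(r,N^c)$-sampler.
\item For every $\delta\in(0,1)$ there is a constant $c>0$ such that, for infinitely many $M$ and all $1\le r\le M^c$, some explicit static problem with $M$ input bits and at most $M^2$ queries behaves as follows, with words of $\Theta(\log M)$ bits.
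It has a data structure that uses exactly $M$ bits and $r+1$ probes.
Every deterministic data structure that answers queries with $M^c$ probes in $r$ rounds uses at least $M+M^{1-\delta}$ bits.
\end{enumerate}
\end{corollary}

Since $d$ probes take at most $d$ rounds, Corollary~\ref{cor:hier} separates $d+1$ probes from $d$ probes, for samplers as well as for succinct data structures.
After the preliminaries, we prove Theorem~\ref{thm:lb} in Section~\ref{sec:lb}.
Section~\ref{sec:lift}, which can be read independently, proves Theorem~\ref{thm:lift} and Corollary~\ref{cor:hier}.

\section{Preliminaries}

Logarithms and entropies are in base $2$.
The notation $\widetilde\Omega(\cdot)$ hides polylogarithmic factors, whose exponents may depend on $r$.

\paragraph{Cell-Probe Samplers.}
An \emph{$r$-round tree} on input $u\in[W]^m$ probes a set of cells in each of $r$ rounds and then produces an output.
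Each set is a function of the contents seen in earlier rounds, and may be empty.
A $0$-round tree is a constant.
The number of probes is unrestricted unless we say otherwise.
A set of cells \emph{hits} a tree on $u$ if the tree probes at least one of them on $u$.

A \emph{restriction} $\rho$ assigns values to some set of $|\rho|$ cells, and the other cells are \emph{free}.
We write $\Ub$ for the uniform distribution on inputs and $\Ub_\rho$ for the uniform distribution on inputs that extend $\rho$.
A tree restricted by $\rho$ goes through the same rounds as before, but takes the values of fixed cells from $\rho$ without probing them.
A leaf of a tree is identified with the restriction that records the probes leading to it.

\paragraph{Probability.}
The \emph{overlap} of distributions $\Pb$ and $\Qb$ is
\[
\sum_y\min\{\Pb(y),\Qb(y)\}=1-\tvdist{\Pb-\Qb}.
\]
It is at most $\Pb(\Ecal)+1-\Qb(\Ecal)$ for every event $\Ecal$.
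We write $H$ for Shannon entropy and $\KL$ for relative entropy.
We use their chain rules, and Pinsker's inequality in the weak form $\tvdist{\Pb-\Qb}^2\le\KL(\Pb\|\Qb)$.

\paragraph{Concentration Inequalities.}
Hoeffding's inequality states that the average of $\ell$ independent indicator variables is at distance at least $\delta$ from its mean with probability at most $2e^{-2\delta^2\ell}$.
We also need a case of Finner's inequality \cite{Fin92}; see also \cite{GLSS15}.

\begin{lemma}[Finner]\label{lem:finner}
Let each of the events $\Ecal_1,\dots,\Ecal_K$ be determined by a subset of a family of independent random variables, where each variable lies in at most $b$ of the subsets.
If $\Pr[\Ecal_i]\le p$ for all $i$, then $\Pr[\Ecal_1\cap\dots\cap\Ecal_K]\le p^{K/b}$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:lb}}\label{sec:lb}

We begin with an outline.
Associate with each path the outputs whose paths extend it.
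In the sampler of Claim~\ref{clm:upper}, all paths of length $k$ that end at a node $v$ ``meet'' in round $k+1$, when their outputs probe the table entries of $v$.
We show that an $r$-round sampler must arrange such meetings one round earlier: for most $v$, a few cells account for a probe of almost every such path within the first $k$ rounds.
For $k=0$ this is impossible.

The main tool is that trees with few rounds cannot agree on an unlikely outcome unless a few cells hit them all.
For $k=r$, the paths ending at $v$ agree on the long random string $x_v$, so they meet within $r$ rounds.
To pass from $k+1$ to $k$, note that every path of length $k$ ending at $v$ must locate the meeting cells of all $\ell$ successors of $v$ by round $k+1$.
These addresses are computed in $k$ rounds.
Since the successors are random, locating all their meeting cells is again an unlikely outcome on which the paths agree.
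The last assertion fails if some cell is probed by a large share of all outputs, so we first fix such cells, using the same tool to find them.

Throughout this section, $L=\log N$ and $N$ is sufficiently large in terms of $r$.
We start by bounding the number of cells.

\begin{claim}\label{clm:cells}
If an $(r,d)$-sampler with $N$ outputs and $d\le N$ has overlap $\omega$ with a distribution $\Db$, then some $(r,d)$-sampler on $N^4$ cells has overlap at least $\omega/2$ with $\Db$.
\end{claim}
\begin{proof}
Let $\Pb$ be the output distribution.
Choose a uniformly random map $\phi$ from the cells to $[N^4]$, redirect each probe of a cell $c$ to $\phi(c)$, and let $\Pb_\phi$ be the new output distribution.
A \emph{run} of the original sampler is the restriction that records all probes of all $N$ trees on some input.
A run involves at most $N^2$ cells, so $\phi$ is injective on them with probability at least $1/2$.
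In that case the run has the same probability in the new sampler as in the old one.

Let $P'_\phi(y)$ be the total probability of the runs with output $y$ on which $\phi$ is injective.
Then $P'_\phi(y)\le\min\{\Pb(y),\Pb_\phi(y)\}$ and $\E_\phi P'_\phi(y)\ge\Pb(y)/2$.
Whenever $\Pb(y)>0$, the first inequality gives
\[
\min\{\Pb_\phi(y),\Db(y)\}\ge\frac{P'_\phi(y)}{\Pb(y)}\min\{\Pb(y),\Db(y)\}.
\]
Sum over $y$ and average over $\phi$.
\end{proof}

We may therefore assume that $F$ has $m=N^4$ cells, provided we bound its overlap with $\Db_{n,\ell,r}$ by $2^{-\ell-1}$.

\paragraph{Step 1: Agreement requires shared probes.}
A nonempty collection of trees is \emph{$\theta$-spread} on an input $u$ if no cell is probed on $u$ by more than a $\theta$ fraction of its members.
Trees are always counted with multiplicity.
The next lemma takes the place of the hybrid argument that \cite{BKMO26} use for non-adaptive outputs without a common cell.
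It does not restrict the number of probes.

\begin{lemma}\label{lem:agree}
Let $k\ge0$, $b,t\ge1$, and $M\ge2$ be integers.
Let $K=2bt$ and $a\ge2K^k\log M$.
Let $T_1,\dots,T_M$ be $k$-round trees on at most $2^b$ cells, each of which accepts a uniform input with probability less than $2^{-ka}$.
Then with probability at least $1-k2^{-ta}$, no nonempty collection of accepting trees is $(2K)^{-k}$-spread.
\end{lemma}
\begin{proof}
We use induction on $k$.
For $k=0$, the trees are constants that accept with probability less than $1$, so they never accept.

Let $k\ge1$.
For each tuple $I\in[M]^K$, define a $(k-1)$-round tree $T_I$ as follows.
It runs the first $k-1$ rounds of the $K$ members of $I$ in parallel.
It accepts if, conditioned on everything it has seen, some member of $I$ accepts with probability greater than $K2^{-a}$.
By Markov's inequality, $T_I$ accepts with probability less than $K\cdot2^{-ka}/(K2^{-a})=2^{-(k-1)a}$.
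Since $a\ge2K^{k-1}\log(M^K)$, the induction hypothesis applies.
So, except with probability $(k-1)2^{-ta}$,
\begin{equation}\label{eq:ih}
\text{no nonempty collection of accepting trees $T_I$ is $(2K)^{-(k-1)}$-spread.}
\end{equation}

Call $I$ \emph{sparse} on $u$ if no cell is probed, over all $k$ rounds, by more than $b$ members of $I$.
Call $I$ an \emph{accident} if it is sparse, all its members accept, and $T_I$ rejects.
Condition on a leaf of $T_I$.
This determines the addresses in the last round of each member, and hence whether $I$ is sparse.
The cells not yet seen remain independent and uniform.
If $I$ is sparse and the leaf rejects, then by Lemma~\ref{lem:finner} all members accept with probability at most $(K2^{-a})^{K/b}$.
Since $K$ is even and $K\ge2b$, we have $a/2\ge K\log M\ge b\log M+\log K$.
The probability that some tuple is an accident is therefore at most
\[
M^K(K2^{-a})^{K/b}=2^{2t(b\log M+\log K-a)}\le2^{-ta}.
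\]

Now fix an input that satisfies \eqref{eq:ih} and has no accident.
Suppose that $\Acal\subseteq[M]$ indexes a $\theta$-spread collection of accepting trees, where $\theta=(2K)^{-k}$.
A uniformly random $I\in\Acal^K$ fails to be sparse with probability at most $2^b(K\theta)^{b+1}\le1/2$.
Every sparse $I\in\Acal^K$ has an accepting tree $T_I$, because it is not an accident.
A given cell is probed by $T_I$ for at most a $K\theta$ fraction of all $I\in\Acal^K$, and so for at most a $2K\theta$ fraction of the sparse ones.
This contradicts \eqref{eq:ih}.
\end{proof}

We will use Lemma~\ref{lem:agree} in the following form.
A \emph{test} is a set of possible outputs, and a tree \emph{passes} it on $u$ if its output on $u$ lies in the set.

\begin{lemma}\label{lem:list}
Let $h\ge L^2$ be an integer with $h^{2r+2}\le\ell$.
Consider a nonempty family of at most $2^h$ trees, with at most $r$ rounds each, on at most $N^4$ cells, and a family of at most $2^{h\ell}$ tests.
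There is a nonempty list $\Lcal$ of at most $2^{\ell/100}$ possible outputs of the trees such that a uniform input has the following property with probability at least $1-2^{-h\ell}$:
\begin{center}
for every test disjoint from $\Lcal$, some set of at most $h^{2r+1}$ cells hits all trees that pass it.
\end{center}
\end{lemma}
\begin{proof}
Let $a=\ell/(200r)$.
Call a test \emph{popular} if some tree passes it with probability at least $2^{-ra}$.
Draw $\lceil h\ell2^{ra}\rceil$ independent samples from the output distribution of each tree.
A given popular test contains none of them with probability at most $e^{-h\ell}$.
Hence some choice of samples meets every popular test, and we let $\Lcal$ be such a choice.
As $h\le\ell^{1/4}$, its size is at most $2^h\cdot2h\ell\cdot2^{\ell/200}\le2^{\ell/100}$.

For each test that is not popular, apply Lemma~\ref{lem:agree} with $k=r$, where accepting means passing the test.
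(If there is only one tree, duplicate it.)
Take $b=4L$ and $t=600rh$.
Then $2K=9600rLh\le h^2$, and $2K^r\log M\le h^{2r+1}\le a$ as required.
Since $ta=3h\ell$, the conclusion holds for all these tests except with probability $2^{h\ell}\cdot r2^{-3h\ell}\le2^{-h\ell}$.

When it holds for a test, every nonempty collection of passing trees has a cell probed by more than an $h^{-2r}$ fraction of its members.
Choose such a cell, remove the trees that probe it, and repeat.
After $h^{2r+1}$ steps, at most $2^he^{-h}<1$ passing trees remain.
\end{proof}

\paragraph{Step 2: Fixing the heavy cells.}
Define the scales
\[
h_0=L^2,\qquad h_{i+1}=h_i^{6r+6}.
\]
The hypotheses of Theorem~\ref{thm:lb} say that $\ell\ge h_{2r}$ and $d\ell^{r+1}\le n$.
In particular, $n\ge\ell$.

Let $u$ extend a restriction $\rho$, and let $p$ be a path of any length.
The outputs \emph{below} $p$ are the bits of the blocks $y_{p'}$ such that $p$ is a prefix of $p'$.
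This is a fixed set of output positions, which does not depend on the tables.
Let $S_k(p)$ be the set of free cells that the trees of these outputs probe on $u$ during their first $k$ rounds.
We omit $u$ and $\rho$ from the notation, and we regard a node as a path of length $0$.
Note that $S_0(p)=\emptyset$ and $|S_r(p)|\le d\ell^{r+1}\le n$.
We will use the following observation twice:
\begin{equation}\label{eq:address}
\text{for $k<r$, the set $S_{k+1}(p)$ is the output of a $k$-round tree that probes exactly $S_k(p)$.}
\end{equation}

Say that $u$ is \emph{$k$-light for $\rho$} if it extends $\rho$ and every cell lies in $S_k(v)$ for at most $n/h_{2r-k}$ nodes $v$.
This is in the spirit of the Lipschitz condition of \cite{AGM26}.
The \emph{weight} of a family of restrictions is $\sum_\rho N^{-|\rho|}$, the expected number of its members that a uniform input extends.

\begin{claim}\label{clm:light}
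There is a family $\Rcal$ of restrictions, of weight at most $2^{rL\ell}$ and size at most $2^{n\ell/100}$, such that a uniform input is $r$-light for some $\rho\in\Rcal$ with probability at least $1-r2^{rL\ell-L^2\ell}$.
\end{claim}
\begin{proof}
We construct families $\Rcal_0,\dots,\Rcal_r=\Rcal$, where $\Rcal_k$ has weight at most $2^{kL\ell}$.
The family $\Rcal_0$ consists of the empty restriction, for which every input is $0$-light.

Let $k<r$ and $\rho\in\Rcal_k$.
Put $g=h_{2r-k-1}$ and $s=5Lg$.
For $J=(v_1,\dots,v_s)\in[n]^s$, let $T_J$ be the $k$-round tree on the free cells that probes $\bigcup_iS_k(v_i)$ and outputs $\bigcup_iS_{k+1}(v_i)$, as given by \eqref{eq:address}.
For each $\ell$-tuple of cells, take the test consisting of all sets that contain every cell of the tuple.
There are at most $2^{5L^2g}$ trees and $2^{4L\ell}$ tests, and $(g^3)^{2r+2}=h_{2r-k}\le\ell$.
So Lemma~\ref{lem:list} applies with $h=g^3$ and gives a list $\Lcal$ of sets of free cells, each of size at most $sn$.

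For every sequence of $5L$ sets from $\Lcal$, add to $\Rcal_{k+1}$ all restrictions obtained from $\rho$ by assigning values to the union of these sets.
Doing so for every $\rho\in\Rcal_k$ multiplies the weight by at most $(2^{\ell/100})^{5L}\le2^{L\ell}$.

Suppose that $u$ is $k$-light for $\rho$ and has the property in Lemma~\ref{lem:list}.
We show that $u$ is $(k+1)$-light for a member of $\Rcal_{k+1}$.
Let $A$ be the set of cells that lie in $S_{k+1}(v)$ for more than $n/g$ nodes $v$.
For a uniform $J$, the output of $T_J$ contains $A$ with probability at least $1-m(1-1/g)^s\ge1/2$.
On the other hand, $k$-lightness implies that any $h^{2r+1}=g^{6r+3}$ cells hit at most a fraction
\[
g^{6r+3}\cdot\frac{s}{g^{6r+6}}=\frac{5L}{g^2}<\frac12
\]
of the trees $T_J$.
Hence every $\ell$-tuple of cells from $A$ is contained in a member of $\Lcal$.

It follows that for every nonempty $A'\subseteq A$, some $B\in\Lcal$ satisfies $|B\cap A'|^\ell\ge|A'|^\ell/2^{\ell/100}$, and so contains at least half of $A'$.
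Since $|A|\le2^{4L}$, we can cover $A$ by $5L$ members of $\Lcal$.
Assign to their union the values it has in $u$.
This gives a member of $\Rcal_{k+1}$ for which $u$ is $(k+1)$-light.

By the weight bound, the probability that $u$ extends some $\rho\in\Rcal_k$ and lacks the corresponding property is at most $2^{rL\ell}\cdot2^{-L^2\ell}$.
Summing over $k$ gives the stated probability.
Finally, each $\rho\in\Rcal$ fixes at most $25rL^2h_{2r-1}n$ cells, so the weight bound gives
\[
\log|\Rcal|\le rL\ell+25rL^3h_{2r-1}n\le n\ell/100.
\]
Here we used $n\ge\ell\ge h_{2r-1}^{12}$ and $h_{2r-1}\ge L^2$.
\end{proof}

\paragraph{Step 3: Regular inputs and generic tables.}
For $0\le k\le r$, let $\kappa_k=h_{r-k}^{2r+1}$.
For each $\rho\in\Rcal$ and each $0\le k\le r$, we define a $k$-round tree $T_p$ for every path $p$ of length $k$, together with a family of tests.
The tree $T_p$ probes exactly $S_k(p)$.
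\begin{itemize}
\item If $k=r$, then $T_p$ outputs the block $y_p$ of $F(u)$.
The tests are the singletons in $\bin^\ell$.
\item If $k<r$, then $T_p$ outputs $S_{k+1}(p)$, as in \eqref{eq:address}.
A test is specified by \emph{targets} $A_1,\dots,A_\ell$ and \emph{decoys} $A'_1,\dots,A'_\ell$, each a set of at most $\kappa_{k+1}$ cells.
It consists of the sets that intersect every nonempty target and intersect $A'_j$ for at most $\ell/5$ indices $j$.
\end{itemize}
For $k<r$, the number of tests is at most $(m+1)^{2\ell\kappa_{k+1}}\le2^{h_{r-k}\ell}$.
In both cases there are at most $N$ trees, and $h_{r-k}^{2r+2}\le h_{r+1}\le\ell$.
So Lemma~\ref{lem:list} applies under $\Ub_\rho$ with $h=h_{r-k}$.
Let $\Lcal_{\rho,k}$ be the resulting list, and note that the hitting sets have size at most $\kappa_k$.
All these lists are fixed in terms of $F$ alone.

Call $u$ \emph{regular} if, for some $\rho\in\Rcal$, it is $r$-light for $\rho$ and has the property in Lemma~\ref{lem:list} for each of $\Lcal_{\rho,0},\dots,\Lcal_{\rho,r}$.
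Claim~\ref{clm:light} and a union bound give
\begin{equation}\label{eq:regular}
\Pr_{u\sim\Ub}[u\text{ is not regular}]\le(2r+1)2^{rL\ell-L^2\ell}\le2^{-L\ell}.
\end{equation}

Next we show that random tables cannot be predicted from the lists.
A \emph{level-$k$ marking} $\chi$ assigns to every node $v$ a set $\chi(v)$ of at most $\kappa_k$ cells, such that $\chi(v)\ne\emptyset$ for at least $4n/5$ nodes.
These nodes are \emph{marked}.
For a set $B$ of cells, let
\[
\Gamma_\chi(B)=\{w\in[n]:\chi(w)\cap B\ne\emptyset\}.
\]
Let $\rho\in\Rcal$ and $k<r$, and let $\chi$ be a level-$(k+1)$ marking.
A node $v$ is \emph{trapped} by $(\rho,k,\chi)$ if there is a set $B\in\Lcal_{\rho,k}$ with $|\Gamma_\chi(B)|\le3n/10$ such that every marked node among $f_{k+1}(v,1),\dots,f_{k+1}(v,\ell)$ lies in $\Gamma_\chi(B)$.
A node $v$ is trapped by $(\rho,r)$ if $x_v\in\Lcal_{\rho,r}$.
The tables are \emph{generic} if no triple $(\rho,k,\chi)$ and no pair $(\rho,r)$ traps more than $n/5$ nodes.

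\begin{claim}\label{clm:generic}
Uniformly random tables are generic with probability at least $1-2^{-n\ell/20}$.
\end{claim}
\begin{proof}
Fix a triple $(\rho,k,\chi)$.
For each eligible $B$, at most $n/2$ nodes are unmarked or lie in $\Gamma_\chi(B)$.
So each node is trapped with probability at most $2^{\ell/100}2^{-\ell}\le2^{-\ell/2}$, independently of the other nodes.
The same holds for a pair $(\rho,r)$.
In either case, more than $n/5$ nodes are trapped with probability at most $2^n2^{-n\ell/10}$.

At each of the levels $1,\dots,r$, the number of markings is at most $(m+1)^{\kappa_1n}\le2^{h_rn}\le2^{n\ell/100}$.
Since $|\Rcal|\le2^{n\ell/100}$, the total failure probability is at most $(r+1)2^{n\ell/50}\cdot2^{n-n\ell/10}\le2^{-n\ell/20}$.
\end{proof}

\paragraph{Step 4: Eliminating the rounds.}
We now carry out the induction from the outline.
The decoys serve as a ghost sample in the sense of Vapnik and Chervonenkis \cite{VC71}.
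They let a test with a short description check that $\Gamma_\chi(B)$ is small.

\begin{claim}\label{clm:elim}
If $u$ is regular, then $F(u)$ is not the string generated by any generic tables.
\end{claim}
\begin{proof}
Suppose it is.
Fix such tables, and fix $\rho\in\Rcal$ witnessing that $u$ is regular.
For $k=r,r-1,\dots,0$, we construct a level-$k$ marking $\chi_k$ and a set $V_k$ of at least $n-(r-k)n/(2r)$ nodes such that
\begin{equation}\label{eq:inv}
\begin{gathered}
\text{if a path $p$ of length $k$ starts in $V_k$ and ends at a node $v$ marked by $\chi_k$,}\\
\text{then $S_k(p)\cap\chi_k(v)\ne\emptyset$.}
\end{gathered}
\end{equation}
This suffices.
Indeed, $|V_0|\ge n/2$, so $V_0$ contains a node $v$ marked by $\chi_0$.
Then \eqref{eq:inv} says that $S_0(v)=\emptyset$ intersects $\chi_0(v)$, a contradiction.

For $k=r$, let $V_r=[n]$.
At least $4n/5$ nodes $v$ are not trapped by $(\rho,r)$.
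For such a node, the test $\{x_v\}$ is disjoint from $\Lcal_{\rho,r}$, and $T_p$ passes it whenever $p$ ends at $v$.
By regularity, some set of at most $\kappa_r$ cells hits all these trees, and we let it be $\chi_r(v)$.
Here and below, an empty hitting set is replaced by an arbitrary singleton, and trapped nodes are left unmarked.

Now let $k<r$, and suppose that $\chi=\chi_{k+1}$ and $V_{k+1}$ have been constructed.
Since $u$ is $r$-light, each set $\chi(w)$ intersects $S_r(v)$ for at most $\kappa_{k+1}n/h_r\le n/(20r)$ nodes $v$.
So the average of $|\Gamma_\chi(S_r(v))|$ over $v\in[n]$ is at most $n/(20r)$, and at most $n/(2r)$ nodes $v$ have $|\Gamma_\chi(S_r(v))|>n/10$.
Remove these nodes from $V_{k+1}$ to obtain $V_k$.
If $p$ starts at $v$, then $S_{k+1}(p)\subseteq S_r(v)$.
Hence
\begin{equation}\label{eq:small}
|\Gamma_\chi(S_{k+1}(p))|\le n/10\qquad\text{for every path $p$ that starts in $V_k$.}
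\end{equation}

Next, choose nodes $w_1,\dots,w_\ell$ such that
\begin{equation}\label{eq:decoy}
\left|\frac{|\{j:w_j\in\Gamma_\chi(B)\}|}{\ell}-\frac{|\Gamma_\chi(B)|}{n}\right|\le\frac1{10}
\end{equation}
holds for every $B\in\Lcal_{\rho,k}$ and for every $B=S_{k+1}(p)$ with $p$ of length $k$.
Such nodes exist, because by Hoeffding's inequality independent uniform nodes fail with probability at most $(2^{\ell/100}+N)\cdot2e^{-\ell/50}<1$.
For each node $v$, let $Z_v$ be the test with targets $A_j=\chi(f_{k+1}(v,j))$ and decoys $A'_j=\chi(w_j)$.

Let $p$ be a path of length $k$ that starts in $V_k$ and ends at $v$.
We check that $T_p$ passes $Z_v$.
The path $(p,j)$ starts in $V_{k+1}$ and ends at $f_{k+1}(v,j)$, and $S_{k+1}((p,j))\subseteq S_{k+1}(p)$.
By \eqref{eq:inv} at level $k+1$, the set $S_{k+1}(p)$ therefore intersects every nonempty target.
By \eqref{eq:small} and \eqref{eq:decoy}, it intersects at most $\ell/5$ decoys.

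On the other hand, suppose that some $B\in\Lcal_{\rho,k}$ lies in $Z_v$.
The condition on decoys and \eqref{eq:decoy} give $|\Gamma_\chi(B)|\le3n/10$.
The condition on targets then says that $v$ is trapped by $(\rho,k,\chi)$.
Since the tables are generic, $Z_v$ is disjoint from $\Lcal_{\rho,k}$ for at least $4n/5$ nodes $v$.
For each untrapped $v$, regularity provides a set of at most $\kappa_k$ cells that hits every tree passing $Z_v$, and we let it be $\chi_k(v)$.
As $T_p$ probes exactly $S_k(p)$, this establishes \eqref{eq:inv} at level $k$.
\end{proof}

Let $\Ecal$ be the set of strings generated by generic tables.
By Claim~\ref{clm:generic}, it has probability at least $1-2^{-n\ell/20}$ under $\Db_{n,\ell,r}$.
By Claim~\ref{clm:elim} and \eqref{eq:regular}, it has probability at most $2^{-L\ell}$ under $F(\Ub)$.
The overlap of the two distributions is thus at most $2^{-n\ell/20}+2^{-L\ell}\le2^{-\ell-1}$.
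Together with Claim~\ref{clm:cells}, this proves Theorem~\ref{thm:lb}. \qed

\section{Proof of Theorem~\ref{thm:lift}}\label{sec:lift}

We turn a sampler into a decision tree for $g$.
After a suitable restriction, the trees that produce the $k$ arguments of a random $y_{\alpha,\beta}$ rarely share a cell.
We can then plant an input of $g$ in the cells so that each cell depends on at most one input symbol, and run the tree of $y_{\alpha,\beta}$.
The restriction is found by combining two known ideas: learning heavy queries \cite{IR89,BM09}, and fixing a few cells of a high-entropy source so that it looks uniform to shallow trees \cite{Unr07,CDGS18}.

We may assume that $\Delta\ge1$.
We also have $d<k$, since $k$ probes compute $g$ in one round.
Suppose for contradiction that $\Pb=F(\Ub)$ and $\Gb=\Gb_{g,q}$ have overlap $\omega>2^{-\Delta}$.
For $e\in\Fq$, let $X_e$ be the tree that computes the symbol $x_e$ of $F(u)$ by running the trees of its bits.
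It makes at most $d\log\sigma\le k\sigma$ probes.
Let $Y_{\alpha,\beta}$ be the tree of the bit $y_{\alpha,\beta}$.
Say that $u$ is \emph{consistent at $(\alpha,\beta)$} if
\[
Y_{\alpha,\beta}(u)=g\bigl(X_{\alpha+\gamma_1\beta}(u),\dots,X_{\alpha+\gamma_k\beta}(u)\bigr).
\]
Set $\eta=\eps/(5k^3\sigma^3)$.
Expectations over $e$ are with respect to the uniform distribution on $\Fq$.

\begin{claim}\label{clm:restrict}
There is a restriction $\rho$ with the following properties.
Let $\pi_e$ be the output distribution of $X_e$ under $\Ub_\rho$, and let $p_e(c)$ be the probability under $\Ub_\rho$ that $X_e$ probes $c$.
\begin{enumerate}
\item The distance $\delta_e$ of $\pi_e$ from the uniform distribution on $\Sigma$ satisfies $\E_e\delta_e\le2\eta$.
\item Every free cell $c$ satisfies $\E_ep_e(c)\le2\eta$.
\item For every $(\alpha,\beta)$, an input from $\Ub_\rho$ is inconsistent at $(\alpha,\beta)$ with probability at most $\eta$.
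\end{enumerate}
\end{claim}
\begin{proof}
We reweight the inputs by the common part of $\Pb$ and $\Gb$ (see, e.g., \cite{Hua26}), setting
\[
\mu(u)=\frac{\Ub(u)}{\omega}\min\left\{1,\frac{\Gb(F(u))}{\Pb(F(u))}\right\}.
\]
This is a probability distribution, and $\mu\le2^\Delta\Ub$ and $F(\mu)\le2^\Delta\Gb$ pointwise.
Hence $\KL(\mu\|\Ub)\le\Delta$, and every input in the support of $\mu$ is consistent everywhere.
Moreover, $X=(X_e)_e$ has entropy at least $q\log\sigma-\Delta$ under $\mu$.

We reveal cells of $u\sim\mu$ by the following procedure.
Here $\rho$ records the cells revealed so far, and $\mu_\rho$ is $\mu$ conditioned on $\rho$.
\begin{enumerate}[label=(\alph*)]
\item If a free cell is probed by $X_e$ with probability greater than $\eta$, over uniform $e$ and $u\sim\mu_\rho$, reveal that cell.
\item Otherwise, if some tree with at most $2k^2\sigma$ probes to free cells distinguishes $\mu_\rho$ from $\Ub_\rho$ with advantage greater than $\eta$, run it and reveal the cells it probes.
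\end{enumerate}
We stop when neither rule applies.
This happens eventually, because every step reveals a new cell.

Let $\lambda_u(c)$ be the fraction of $e$ for which $X_e$ probes $c$ on $u$.
Then $\sum_c\lambda_u(c)\le k\sigma$ for every $u$.
Each step of type (a) selects a new cell $c$ for which the conditional expectation of $\lambda_u(c)$ exceeds $\eta$.
So the expected number of such steps is at most $k\sigma/\eta$.
By the chain rule, no step increases the nonnegative quantity $\KL(\mu_\rho\|\Ub_\rho)$ in expectation.
By Pinsker's inequality, a step of type (b) decreases it by at least $\eta^2$ in expectation.
So the expected number of steps of type (b) is at most $\Delta/\eta^2$.

The final restriction is a leaf of a $W$-ary decision tree, so its entropy is at most $\log W$ times the expected number of revealed cells.
Hence for some final $\rho$, under $\mu_\rho$ we have
\[
q\log\sigma-H(X)\le\Delta+\left(\frac{k\sigma}{\eta}+\frac{2k^2\sigma\Delta}{\eta^2}\right)\log W\le\frac{4k^2\sigma\Delta\log W}{\eta^2}\le\eta^2q.
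\]
The last inequality holds because $\Delta\le\eps^4q/(2500k^{14}\sigma^{13}\log W)$.
By subadditivity of entropy and Pinsker's inequality, the distance of $X_e$ from uniform under $\mu_\rho$ is at most $\eta$ on average over $e$.
Since rule (a) does not apply, the three properties hold for $\mu_\rho$ with the bounds $\eta$, $\eta$, and $0$.
Each property concerns events decided by trees with at most $2k^2\sigma$ probes.
Since rule (b) does not apply, passing to $\Ub_\rho$ adds at most $\eta$ to each bound.
\end{proof}

Fix this $\rho$, and restrict all trees by it.
Call a symbol $a\in\Sigma$ \emph{rare for $e$} if $\pi_e(a)<1/(2\sigma)$.
The set $R$ of rare symbols satisfies $\pi_e(R)\le|R|/\sigma-\pi_e(R)\le\delta_e$.
Consider the following randomized algorithm on input $z\in\Sigma^k$.
\begin{enumerate}
\item Choose $\alpha,\beta\in\Fq$ uniformly, and let $e_i=\alpha+\gamma_i\beta$.
These points are uniform and pairwise independent.
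\item Independently for each $i\in[k]$ and $a\in\Sigma$, draw a leaf $\tau_{i,a}$ of $X_{e_i}$ according to $\Ub_\rho$, conditioned on the output being $a$.
If $a$ is rare for $e_i$, let $\tau_{i,a}$ be empty instead.
Let $O_i$ be the set of cells assigned by at least one of the leaves $\tau_{i,a}$, $a\in\Sigma$.
If two of the sets $O_i$ intersect, output $0$ and stop.
\item Draw $u^0\sim\Ub_\rho$, and let $u^*$ be $u^0$ overwritten by $\tau_{1,z_1},\dots,\tau_{k,z_k}$.
Output $Y_{\alpha,\beta}(u^*)$.
\end{enumerate}
None of the random choices depends on $z$.
A cell of $u^*$ in $O_i$ depends on $z$ only through $z_i$, and the other cells do not depend on $z$.
So every probe of $Y_{\alpha,\beta}$ is answered by at most one probe to $z$, made in the same round.
The algorithm therefore uses $r$ rounds and at most $d$ probes.

\begin{claim}\label{clm:error}
On a uniform $z$, the algorithm disagrees with $g(z)$ with probability at most $\eps$.
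\end{claim}
\begin{proof}
Given $\alpha$ and $\beta$, draw $z$ from $\pi_{e_1}\times\dots\times\pi_{e_k}$ instead.
This changes the error probability by at most $\E\sum_i\delta_{e_i}\le2k\eta$.
Some $z_i$ is then rare for $e_i$ with probability at most $2k\eta$.

Given $\alpha$ and $\beta$, the sets $O_i$ are independent.
For each free cell $c$, summing over the symbols that are not rare gives $\Pr[c\in O_i]\le2\sigma p_{e_i}(c)$.
By pairwise independence of the $e_i$, two of the sets intersect with probability at most
\[
\binom k2\cdot4\sigma^2\sum_{c\text{ free}}\Bigl(\E_ep_e(c)\Bigr)^2\le2k^2\sigma^2\cdot2\eta\cdot k\sigma=4k^3\sigma^3\eta.
\]

Fix $\alpha$ and $\beta$, and let $\Ecal$ be the event that no $z_i$ is rare and the sets $O_i$ are disjoint.
We claim that $\Pr[\Ecal\text{ and }u^*=u]\le\Ub_\rho(u)$ for every $u$ extending $\rho$.
Let $\tau_i$ be the leaf of $X_{e_i}$ reached by $u$.
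The event requires that the $\tau_i$ assign disjoint sets of cells, that $z_i=X_{e_i}(u)$ is not rare, and that $\tau_{i,z_i}=\tau_i$.
These choices have probability at most $\prod_iW^{-|\tau_i|}$.
The event also requires that $u^0$ agree with $u$ on all remaining free cells, and multiplying the two probabilities gives $\Ub_\rho(u)$.

On $\Ecal$ we have $z_i=X_{e_i}(u^*)$ for all $i$, so the algorithm errs only if $u^*$ is inconsistent at $(\alpha,\beta)$.
By the bound just shown and Claim~\ref{clm:restrict}, this contributes at most $\eta$.
The total error is at most $(4k+4k^3\sigma^3+1)\eta\le5k^3\sigma^3\eta=\eps$.
\end{proof}

Fixing the best random choices gives a tree with $r$ rounds, $d$ probes, and error at most $\eps$.
This contradicts the hypothesis and proves Theorem~\ref{thm:lift}. \qed

\medskip
To deduce Corollary~\ref{cor:hier}, we use the standard query lower bound for pointer chasing, whose proof we include.
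Let $s\ge2$ be a power of two.
The function $g_{r,s}$ has $k=1+rs$ arguments from $\Sigma=[s]$, read as a start $v_1$ and tables $\phi_1,\dots,\phi_r\colon[s]\to[s]$.
Its value is $v_{r+1}\bmod2$, where $v_{i+1}=\phi_i(v_i)$.
It can be computed with $r+1$ probes.

\begin{claim}\label{clm:pc}
A tree with $r$ rounds and $d$ probes disagrees with $g_{r,s}$ on at least a $(1-d/s)/2$ fraction of inputs.
\end{claim}
\begin{proof}
For $1\le i\le r+1$, let $\Ecal_i$ be the event that the argument holding $v_i$ is probed in the first $i-1$ rounds.
The event $\Ecal_1$ never occurs.
Condition on the position of the argument holding $v_i$ and on the values of all other arguments.
Then $v_i$ is uniform, and whether $\Ecal_i$ occurs is determined.
If it does not occur, everything the tree sees in its first $i-1$ rounds is determined as well, and hence so are the addresses probed in its first $i$ rounds.

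For $i\le r$, this gives $\Pr[\Ecal_{i+1}\setminus\Ecal_i]\le d_i/s$, where $d_i$ is the expected number of probes to $\phi_i$.
Thus $\Pr[\Ecal_{r+1}]\le d/s$.
For $i=r+1$, it shows that the tree errs with probability $1/2$ given that $\Ecal_{r+1}$ does not occur.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
Let $s$ be a large power of two, let $r,d\le s/4$, and let $g=g_{r,s}$, so that $k\le s^2$.
By Claim~\ref{clm:pc}, Theorem~\ref{thm:lift} applies with $\eps=1/3$, and
\[
\Delta\ge\left\lfloor\frac{q}{6^{14}s^{42}\log W}\right\rfloor.
\]

For the first part, take $q=s^{50}$ and $W=N=2q^2$, and pad $\Gb_{g,q}$ with zeros to length $N$.
This distribution is sampled exactly with $r+1$ probes.
With $c=1/101$, we have $N^c\le s/4\le\Delta$ for large $s$.

For the second part, let $t>43/\delta$ be a power of two, and take $W=q=s^t$.
The input is $x\in[s]^{\Fq}$, which has $M=q\log s$ bits.
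The queries ask for the bits of the corresponding sample of $\Gb_{g,q}$.
Storing $t$ symbols of $x$ in each word of $\log q$ bits uses exactly $M$ bits and $r+1$ probes.

For the lower bound, we use the reduction of \cite{Vio12}.
Take a data structure with $M+R$ bits, $r$ rounds, and at most $s/4$ probes, and run its query algorithms on a uniformly random memory.
Each of the $2^M$ strings in the support of $\Gb_{g,q}$ is produced with probability at least $2^{-M-R}$.
The overlap with $\Gb_{g,q}$ is therefore at least $2^{-R}$, so $R\ge\Delta\ge M^{1-\delta}$ for large $s$.
Finally, $c=1/(2t)$ satisfies $M^c\le s/4$.
\end{proof}

\end{document}
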